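\documentclass[reqno,12pt]{amsart}

\parskip = \medskipamount
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\W}{\mathcal W}
\newcommand{\rec}{\lambda_{\mathrm{rec}}}
\newcommand{\tri}{\lambda_{\mathrm{tri}}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Failure of the Weyl Law]{Failure of the Weyl Law for the Full Spectrum of the $p$-Laplacian}
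\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variational eigenvalues of the $p$-Laplacian obey a Weyl law. We show that the full spectrum, counted with multiplicity, need not even grow polynomially. Let $X$ be the torus $\R^n/\Z^n$ or the cube with Neumann boundary conditions, where $n\ge 3$. For every $p\neq 2$ there is an $\alpha>0$ such that the counting function of the full spectrum of $\lap_p$ on $X$ satisfies
\[
M(\lambda)\ge \exp(\lambda^\alpha)
\]
for all large $\lambda$. The same holds on the Dirichlet cube when $p>2$ is close to $2$ or is large. The proof constructs an eigenfunction for each of exponentially many words in a four letter alphabet.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $X^n$, the number of eigenvalues of $\lap$ below $\lambda$, counted with multiplicity, is asymptotic to a dimensional constant times $\vol(X)\lambda^{n/2}$. One would like a similar count for the nonlinear problem
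\begin{equation}
\label{eq}
-\lap_p u := -\div(|\grad u|^{p-2}\grad u) = \nu |u|^{p-2}u, \qquad 1<p<\infty,
\end{equation}
whose solutions are the critical points of the energy $E(u)=\int|\grad u|^p/\int |u|^p$.

Min-max methods produce a sequence of eigenvalues of (\ref{eq}), called the variational spectrum. Friedlander \cite{F} found its order of growth and conjectured a Weyl law. For the sequence defined by the cohomological index, Mazurowski \cite{M} proved that the counting function satisfies $N(\lambda)\sim c\vol(X)\lambda^{n/p}$. Both papers raise the question of whether min-max finds the whole spectrum.

It is now known that it can miss eigenvalues. Binding and Rynne \cite{BR} showed this for equations with a weight or a potential. For (\ref{eq}) itself, Bobkov \cite{B} gave examples on rectangles with $p$ near $2$. Fern\'andez Bonder, Pinasco, and Salort \cite{FPS} described the spectrum below a fixed level for $p$ near $2$, and Fern\'andez Bonder and Pinasco \cite{FP} built, for each $p\ne 2$, a domain with an extra eigenvalue between the second and third variational ones. These results concern a bounded part of the spectrum. They leave open the possibility that the Weyl law still counts the full spectrum to leading order. We show that this fails on the simplest spaces.

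To state the result we need a notion of multiplicity. Let $K_\nu$ be the compact space of eigenfunctions with eigenvalue $\nu$, taken up to scalars. For a compact space $K$ let $b(K)=\sum_i\dim H^i(K;\Z_2)$, where $H^*$ is Alexander--Spanier cohomology. Define
\[
M_X(\lambda)=\sum_{\nu<\lambda} b(K_\nu).
\]
When $p=2$ the space $K_\nu$ is a projective space, $b(K_\nu)$ is the dimension of the eigenspace, and $M_X$ is the classical counting function.

\begin{customthm}{A}
Let $n\ge 3$ and $1<p<\infty$ with $p\neq 2$. Let $X$ be either the flat torus $\R^n/\Z^n$ or the unit cube with Neumann boundary conditions. There is an $\alpha=\alpha(p)>0$ such that
\[
M_X(\lambda)\ge \exp(\lambda^\alpha)
\]
for all sufficiently large $\lambda$.
\end{customthm}

For the Dirichlet problem, let $\rec$ and $\tri$ be the first Dirichlet eigenvalues of $\lap_p$ on the rectangle and on the triangle obtained by cutting the unit square in half.

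\begin{customthm}{B}
Let $n\ge 3$, let $p>2$, and assume $\rec\neq\tri$. Let $X$ be the unit cube in $\R^n$ with Dirichlet boundary conditions. Then $M_X(\lambda)\ge\exp(\lambda^\alpha)$ for some $\alpha>0$ and all sufficiently large $\lambda$.
\end{customthm}

\noindent The hypothesis holds for $p>2$ close to $2$ by \cite[Corollary 5.16]{FPS}; see also \cite{B}. It also holds for all large $p$. Indeed, the $p$-th root of the first eigenvalue tends to the reciprocal of the inradius \cite{JLM}, and the two inradii are $1/4$ and $1-1/\sqrt2$.

These bounds come from actual solutions. We find $\exp(\lambda^\alpha)$ eigenfunctions with eigenvalue below $\lambda$, all in one symmetry class, no two of which lie in a connected family of eigenfunctions of that class with a common eigenvalue. For $p=2$ such a collection has $O(\lambda^{n/2})$ members. We do not prove that the eigenvalues of these solutions are pairwise distinct, and the method does not apply when $n=2$. The closest counting result we know is due to Colbrook \cite{C}, who found exponentially many eigenvalues for the $p$-Laplacian of suitably weighted complete graphs.

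Here is the idea. By reflection it is enough to work on a long cylinder over a square, with functions that are odd in each cross-section. When $p=2$ the odd ground states of the square form a circle. When $p\ne 2$ they fall into four separated families, which we call colors. For the Dirichlet square and $p$ near $2$, this is the symmetry breaking used in \cite{B} and \cite{FPS}. We line up $m$ bumps along the cylinder, color them with no two neighbors alike, and find an eigenfunction with the same sequence of colors. The energy estimates use the cutting and pasting of Gromov \cite{G} and \cite{M}. The localized min-max argument is in the spirit of the multibump constructions of S\'er\'e \cite{Se} and Coti Zelati and Rabinowitz \cite{CR}. It needs no non-degeneracy of the bumps.

\section{Preliminaries: Multiplicity and Symmetry}

A solution of (\ref{eq}) on a box extends across a Neumann face by even reflection and across a Dirichlet face by odd reflection. The extension is a weak solution, so it is $C^1$ by \cite{T}. In particular, eigenfunctions on a cube are the same as eigenfunctions with prescribed reflection symmetries on a torus of twice the size. We also use that $E$ satisfies the Palais--Smale condition; see \cite[Chapter 4]{PAO}.

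The next lemma says that imposing symmetries of $2$-power order can only lower the multiplicity.

\begin{lem}
\label{smith}
Let $\Gamma_0\subset\Gamma_1\subset\cdots$ be finite $2$-groups of isometries of a flat torus, and let $\chi\colon\bigcup\Gamma_i\to\{\pm1\}$ be a homomorphism. Let $K^i_\nu\subset K_\nu$ consist of the eigenfunctions with $u\circ\sigma=\chi(\sigma)u$ for all $\sigma\in\Gamma_i$. Then $b(\bigcap_i K^i_\nu)\le b(K^0_\nu)$.
\end{lem}

\begin{proof}
After refining the chain, each group has index at most $2$ in the next. An element $\sigma\in\Gamma_{i+1}\setminus\Gamma_i$ acts on $K^i_\nu$ as an involution. Its fixed set is the disjoint union of the two closed sets where $u\circ\sigma=\pm u$, and one of these is $K^{i+1}_\nu$. Smith's inequality \cite[Theorem III.7.9]{Br} says that the fixed set $K'$ of an involution of a compact space $K$ satisfies $b(K')\le b(K)$. Hence $b(K_\nu^{i+1})\le b(K_\nu^i)$. Finally, the cohomology of the intersection is the direct limit of the groups $H^*(K^i_\nu;\Z_2)$.
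\end{proof}

\section{Preliminaries: Odd Ground States on the Square}
\label{square}

Let $Q=(-\frac12,\frac12)^2$, with coordinates $z=(z_1,z_2)$. We treat two cases together. In the \emph{Neumann case} $p\ne2$, and $V$ is the space of $v\in W^{1,p}(Q)$ with $v(-z)=-v(z)$. In the \emph{Dirichlet case} $p>2$, $\rec\ne\tri$, and $V$ is the space of such functions in $W^{1,p}_0(Q)$. Let $\lambda_0>0$ be the minimum of $E$ on $V$ and call the minimizers \emph{ground states}. They solve (\ref{eq}). From now on $c$ and $C$ denote positive constants that depend only on $p$ and $V$.

Let $\pi_p^p$ be the first Dirichlet eigenvalue of $(-\frac12,\frac12)$. Let $S$ be the eigenfunction with $S(0)=1$, extended to $\R$ by $S(t+1)=-S(t)$. Then $S$ is even and $C^1$, $S'<0$ on $(0,1)$, and
\begin{equation}
\label{first}
(p-1)|S'|^p+\pi_p^p|S|^p=\pi_p^p.
\end{equation}
For $p<2$ the ground states are explicit. We postpone the proof of this to Section \ref{stab}.

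\begin{prop}
\label{stability}
Let $p<2$. The ground states are the non-zero multiples of $S(z_1-\frac12)$ and $S(z_2-\frac12)$. For each $v\in V$ there is a function $\varphi$, either zero or a ground state, such that
\[
\|v-\varphi\|_p^p\le C\Big(\int_Q|v|^p\Big)^{1-p/2}\Big(\int_Q|\grad v|^p-\lambda_0|v|^p\Big)^{p/2}.
\]
\end{prop}

The following proposition is false for $p=2$. It is the source of all the extra eigenfunctions.

\begin{prop}
\label{colors}
There is an orthonormal basis $\omega_1,\omega_2$ of $\R^2$, parallel either to the axes or to the diagonals, such that the moments $A_i(v)=\int_Q (z\cdot\omega_i)v$ are both non-zero for every ground state $v$.
\end{prop}

\begin{proof}
If $p<2$, take the diagonals and apply Proposition \ref{stability}. So assume $p>2$. We use the strong comparison principle of Damascelli and Sciunzi (\cite[Theorem 1.4]{DS}, see also \cite[Theorem 2.4]{EFMS}): if $v_1\le v_2$ are positive $C^1$ solutions of (\ref{eq}) on a closed ball, with the same $\nu>0$, then in the interior either $v_1\equiv v_2$ or $v_1<v_2$.

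Let $\sigma$ be one of the four reflections of $Q$ and let $Q^+$ be the open half of $Q$ on one side of its mirror. Then $\tau=-\sigma$ is the reflection in the perpendicular mirror. We claim that $v-v\circ\sigma$ does not change sign on $Q^+$.

Suppose first that $\{v>0\}$ is connected. Let $v^\sigma$ be the polarization of $v$ (see \cite{BS}), equal to $\max(v,v\circ\sigma)$ on $Q^+$ and to $\min(v,v\circ\sigma)$ on the other half. It lies in $V$ and has the same energy as $v$, so it is a ground state. The set $\Omega=Q^+\cap\{v^\sigma>0\}$ is obtained by folding $\{v>0\}$ along the mirror, so it is connected. By the comparison principle, the set where $v=v^\sigma$ is open and closed in $\Omega$. Thus $v-v\circ\sigma$ does not change sign on $\Omega$. This function is invariant under $\tau$, and it vanishes on $Q^+\setminus(\Omega\cup\tau\Omega)$. So the claim holds for $v$.

Apply the claim to both $\sigma$ and $\tau$. On one of the four quadrants cut out by their mirrors we get
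\[
v\ge v\circ\sigma\ge v\circ\tau\circ\sigma=-v.
\]
Hence $v$ is non-negative and not identically zero on this quadrant, and so it is positive there by the strong maximum principle. It follows that $v$ has no zeros in two opposite axis quadrants and in two opposite diagonal quadrants. Therefore two ground states with connected positive sets must be simultaneously non-zero somewhere. Now let $v$ be any ground state and let $U$ be a component of $\{v>0\}$. Testing the equation with $v1_U$ shows that $v1_{U\cup-U}$ is a ground state. By what we just proved, there is only one such component. This establishes the claim in general.

Let $\omega$ be normal to the mirror of $\sigma$ and suppose $\int_Q(z\cdot\omega)v=0$. The claim forces $v=v\circ\sigma$, so $v=-v\circ\tau$ vanishes on the mirror of $\tau$. In the Dirichlet case this gives $\lambda_0\ge\rec$ if the mirrors are the axes and $\lambda_0\ge\tri$ if they are the diagonals. On the other hand, the first eigenfunction of a half square is simple and hence symmetric, so its odd reflection lies in $V$. Thus $\lambda_0\le\min(\rec,\tri)$, and we take the mirrors with the larger eigenvalue.

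In the Neumann case we take the axes. A function vanishing on an axis has energy at least $\pi_p^p$, so it suffices to show that $\lambda_0<\pi_p^p$. Let $v=S(x)S(y)$, where $x=(z_1+z_2-1)/2$ and $y=(z_1-z_2)/2$. This function is odd, and it is even across the sides of $Q$. Since $p>2$,
\[
|\grad v|^p=\Big(\frac{v_x^2+v_y^2}{2}\Big)^{p/2}\le\frac{|v_x|^p+|v_y|^p}{2},
\]
with strict inequality on an open set. Averaging over the plane gives $E(v)<\pi_p^p$.
\end{proof}

By compactness there is a $\gamma>0$ such that, for $v\in V$,
\begin{equation}
\label{gap}
\min_i|A_i(v)|\le2\gamma\|v\|_p \implies \int_Q|\grad v|^p\ge(1+\gamma)\lambda_0\int_Q|v|^p.
\end{equation}

\begin{defn}
A function $v\in L^p(Q)$ is \emph{gray} if $\min_i|A_i(v)|\le\gamma\|v\|_p$. Otherwise its \emph{color} is the pair of signs of $A_1(v)$ and $A_2(v)$.
\end{defn}

\noindent Note that $0$ is gray, and that the reflections of $Q$ permute the four colors transitively.

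\section{The Cutting Inequality}
\label{cutting}

For a compact interval $I$, let $\W(I)$ be the space of $u\in W^{1,p}(Q\times I)$ whose slices $u(t)=u(\cdot,t)$ lie in $V$ for almost every $t$. The slices vary continuously in $L^p(Q)$. We say that $t$ is gray if $u(t)$ is gray. Define the mass, excess, and kinetic densities
\[
\rho(t)=\int_Q|u|^p,\qquad e(t)=\int_Q|\grad u|^p-\lambda_0|u|^p,\qquad k(t)=\int_Q|\grad u|^{p-2}u_t^2,
\]
where $\grad$ is the full gradient. Since $|\grad u|^p-|\grad_zu|^p\ge\frac12|\grad u|^{p-2}u_t^2$, we have $0\le k\le 2e$. By H\"older's inequality,
\begin{equation}
\label{speed}
\|u_t(t)\|_p\le
\begin{cases}
Ce^{1/p},& p>2,\\
Ce^{1/p}+Ce^{1/2}\rho^{1/p-1/2},& p<2.
\end{cases}
\end{equation}
The aim of this section is to show that a gray slice acts almost like a Dirichlet boundary condition. We begin with a local estimate.

\begin{lem}
\label{local}
There is a $c_0>0$ with the following property. If $|I|\le2$ and $u\in\W(I)$ has a gray slice, then $\int_Ie\ge2c_0\int_{Q\times I}|\grad u|^p$.
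\end{lem}

\begin{proof}
Otherwise there is a sequence of examples with $\max_I\rho=1$ and $\int_I e=o(1)\int|\grad u|^p$. Then $\int_Ie=o(1)$, so by (\ref{speed}) any two slices are within $o(1)$ of each other in $L^p$. Hence (\ref{gap}) applies to almost every slice. It gives $e\ge\frac{\gamma}{1+\gamma}\int_Q|\grad u|^p$, which is a contradiction.
\end{proof}

Suppose both endpoints of $I$ are gray. Let $I^\bd$ be the part of $I$ within distance $1$ of the endpoints and put
\[
D(I)=c_0\int_{Q\times I^\bd}|\grad u|^p\le\frac12\int_{I^\bd}e.
\]
Define two minimum values over non-zero $u\in\W([0,s])$:
\[
\delta(s)=\min_{u(0)=u(s)=0}\frac{\int_0^s e}{\int_0^s\rho},\qquad
\tilde\delta(s)=\min_{0,\,s\text{ gray}}\frac{\int_0^s e-D([0,s])}{\int_0^s\rho}.
\]
Both are attained, since the trace map into $L^p(Q)$ is compact. The function $\delta$ is continuous and non-increasing, it tends to infinity as $s\to0$, and $\tilde\delta\le\delta$.

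Put $q=\max(p,2)$ and $\Phi(t)=\int_0^te$. If $0$ is gray, then $\rho(0)\le C\Phi(1)$ by Lemma \ref{local}. Integrating (\ref{speed}) gives
\begin{equation}
\label{growth}
\max_{[0,t]}\rho\le Ct^{q-1}\Phi(t),\qquad t\ge1.
\end{equation}
This and Lemma \ref{local} prove the first of the bounds
\begin{equation}
\label{crude}
\tilde\delta(s)\ge c(1+s)^{-q}\quad(s>0),\qquad\delta(s)\le Cs^{-\min(p,2)}\quad(s\ge1).
\end{equation}
For the second, test with a ground state times $\sin(\pi t/s)$.

\begin{prop}
\label{cut}
There is a $\beta\in(0,1)$ such that
\[
\tilde\delta(s)\ge(1-s^{-\beta})\,\delta(s+\sqrt s)
\]
for all large $s$.
\end{prop}

\begin{proof}
Let $u$ attain $\tilde\delta(s)$ and have total mass $1$. Then $\Phi(s)\le2\tilde\delta(s)$. Let $D_0\le\Phi(1)/2$ be the contribution of the left end to $D([0,s])$. We will alter $u$ on $[0,s/2]$, and lengthen its domain by at most $\sqrt s/2$, so that it vanishes at the new left end. The mass will drop by at most $Cs^{-\beta}$, and the total excess will grow by at most $Cs^{-\beta}\tilde\delta(s)-D_0$. Doing the same at the right end and decreasing $\beta$ proves the proposition. If
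\begin{equation}
\label{small}
\Phi(1)\le Cs^{-\beta}\Phi(s),
\end{equation}
then it is enough to multiply $u$ by $\min(t,1)$.

\emph{The case $p>2$.} We show that (\ref{small}) always holds. On $Q\times(1,s-1)$ the function $u$ solves (\ref{eq}) with $\nu=\lambda_0+\tilde\delta(s)$, and it extends across the sides by reflection. Put $Z=|\grad u|^{(p-2)/2}\grad u$. Let $J$ be a unit interval whose $1$-neighborhood $J^*$ lies in $[1,s-1]$. The usual difference quotient estimate (see \cite[Chapter 4]{L}) gives
\[
\int_{Q\times J}|\grad Z|^2\le C\int_{Q\times J^*}|\grad u|^p+|u|^{p-2}|\grad u|^2\le C\int_{J^*}(e+\rho).
\]
Since $|\grad u|^{p-2}\grad u=|Z|^{1-2/p}Z$, the equation gives $|u|^{p-1}\le C|\grad u|^{(p-2)/2}|\grad Z|$ almost everywhere. Therefore
\[
\int_J|\rho'|\le p\int_{Q\times J}|u|^{p-1}|u_t|\le C\Big(\int_{J^*}(e+\rho)\Big)^{1/2}\Big(\int_Je\Big)^{1/2}.
\]
By (\ref{speed}) we have $\int_{J^*}\rho\le C\min_J\rho+C\int_{J^*}e$. It follows that the oscillation of $\sqrt\rho$ on $J$ is at most $C(\int_{J^*}e)^{1/2}$. Summing over $J$ and using (\ref{growth}) on $[0,2]$, we obtain
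\[
\max_{[0,2R]}\rho\le CR\,\Phi(3R),\qquad 2\le R\le s/4.
\]

Next we use Widman's hole-filling argument. Let $\chi(t)$ equal $1$ on $[0,R]$, equal $0$ for $t\ge 2R$, and be linear in between. The variation $(1+\eps\chi)u$ keeps both ends gray, so
\[
\int\chi e-D_0-\tilde\delta(s)\int\chi\rho=\frac1R\int_{Q\times[R,2R]}|\grad u|^{p-2}uu_t.
\]
The integral over a slice on the right is at most $Ck^{1/2}(e+\rho)^{1/2}$. Using $\tilde\delta(s)\le Cs^{-2}$ and the bound on $\rho$, we get
\[
\tfrac12\Phi(R)\le C\big(\Phi(3R)-\Phi(R)\big)^{1/2}\Phi(3R)^{1/2}+C(R/s)^2\Phi(3R).
\]
Hence there is a constant $\vartheta<1$ with $\Phi(R)\le\vartheta\Phi(3R)$ for $2\le R\le cs$. Iterating gives (\ref{small}).

\emph{The case $p<2$.} Put $R=s^{(p-1)/8}$ and fix $\kappa\in(\frac2p-1,1)$. If $e\ge R^{-\kappa}\Phi$ almost everywhere on $[R,2R]$, then $\Phi(1)\le\exp(-R^{1-\kappa})\Phi(s)$ and (\ref{small}) holds. Otherwise there is a $t_0\in[R,2R]$ with $v=u(t_0)\in V$ and $e(t_0)<R^{-\kappa}\Phi(t_0)$. By (\ref{growth}) we have $\rho(t_0)\le CR\,\Phi(t_0)$. Proposition \ref{stability} then provides a $\varphi$ with
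\[
\|v-\varphi\|_p^p\le CR^{1-p/2-\kappa p/2}\Phi(t_0)=o(\Phi(t_0)),\qquad \|\varphi\|_p^p\le CR\,\Phi(t_0).
\]
Discard the part of $u$ over $[0,t_0]$. In its place, go linearly from $0$ to $\varphi$ over a length $s^{1/4}$, and then linearly from $\varphi$ to $v$ over a length $1$. For $p<2$ we have $|\grad u|^p\le|\grad_zu|^p+|u_t|^p$ and
\[
(1-t)|\varphi|^p+t|v|^p-|(1-t)\varphi+tv|^p\le C|v-\varphi|^p,\qquad 0\le t\le 1.
\]
Together with the convexity of $\int_Q|\grad_zu|^p$, this bounds the excess of the new part by
\[
s^{(1-p)/4}\|\varphi\|_p^p+e(t_0)+C\|v-\varphi\|_p^p=o(\Phi(t_0)).
\]
The discarded part had excess $\Phi(t_0)\ge2D_0$ and mass at most $CR^2\Phi(s)\le Cs^{-1/2}$. So this alteration has the required properties.
\end{proof}

\section{The Choice of Scales}

Next we choose the length $\ell$ of a single bump and the number $m$ of bumps. Write $u_r(z,t)=u(z,t/r)$ for $u$ stretched by a factor $r$. Differentiating
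\[
E(u_r)=\frac{\int(|\grad_zu|^2+r^{-2}(\bd_tu)^2)^{p/2}}{\int|u|^p}
\]
twice and using $k\le2e$ gives
\begin{equation}
\label{stretch}
\Big|\frac{d^2}{dr^2}E(u_r)\Big|\le C(E(u)-\lambda_0),\qquad\tfrac12\le r\le2.
\end{equation}

\begin{prop}
\label{scales}
There is an $\alpha_0>0$ with the following property. For every large $T$ there are a power of two $L\le T$, an odd integer $m\ge T^{\alpha_0}$, a number $g>0$ that tends to $0$ as $T\to\infty$, and a number $\lambda_*$ with $|\lambda_*-\lambda_0|\le Cg$, such that the following hold with $\ell=L/m$.
\begin{enumerate}
\item[(i)] For all $r>0$ we have $\lambda_0+\tilde\delta(r\ell)\ge\lambda_*+g(1-r-m^{-2})$.
\item[(ii)] There is a $\phi\in\W([0,\ell])$ which vanishes at both ends, is even about $\ell/2$, and for $|r-1|\le\frac14$ satisfies
\[
E(\phi_r)\le\lambda_*+g(1-r)+Cg\big((r-1)^2+m^{-2}\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
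For small $h>0$ let $\psi(h)=\min_s(\delta(s)+hs)$, and let $s(h)$ attain the minimum. Then $\psi$ is concave, $\psi'(h)=s(h)$ almost everywhere, and $ch\le\psi(h)\le C\sqrt h$ by (\ref{crude}).

Put $h_0=T^{-1/5}$. There is an $h\in[h_0^4,h_0]$ with $\psi(h)\le4hs(h)$. If not, $h^{-1/4}\psi(h)$ would decrease on this interval, and so $Ch_0^2\ge\psi(h_0^4)\ge ch_0^{7/4}$, which is false for large $T$. Fix such an $h$, and write $\psi=\psi(h)$ and $\ell_0=s(h)$. Both $h\ell_0$ and $c(1+\ell_0)^{-q}$ are at most $\psi\le C\sqrt h$. Hence
\[
cT^{1/(10q)}\le\ell_0\le CT^{2/5},\qquad\psi\le C/\ell_0.
\]

Put $\beta_1=\beta/(4q)$. We claim that
\begin{equation}
\label{line}
\tilde\delta(s)\ge\psi-hs-h\ell_0^{1-\beta_1}\qquad\text{for all }s>0.
\end{equation}
For $s\ge4\ell_0$ the right side is negative. For $s\le\ell_0^{1/(2q)}$, (\ref{crude}) gives $\tilde\delta(s)\ge c\ell_0^{-1/2}\ge\psi$. In between, Proposition \ref{cut} gives
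\[
\tilde\delta(s)\ge(1-s^{-\beta})(\psi-hs-h\sqrt s)\ge\psi-hs-h\sqrt s-4s^{-\beta}h\ell_0,
\]
which proves the claim.

Choose the power of two $L$ with $\ell_0^{\beta_1/3}\le L/\ell_0<2\ell_0^{\beta_1/3}$, and let $m$ be an odd integer nearest to $L/\ell_0$. Then $\ell/\ell_0=1+O(1/m)$. Put $g=h\ell$ and $\lambda_*=\lambda_0+\psi-g$. Now (i) follows from (\ref{line}).

For (ii), let $\phi^0$ attain $\delta(\ell_0)$. By reflecting the half with lower energy, we may take it to be even about the midpoint. The function $s\mapsto E(\phi^0_{s/\ell_0})+hs$ attains its minimum value $\lambda_0+\psi$ at $s=\ell_0$. So (ii) holds for $\phi=\phi^0_{\ell/\ell_0}$, by Taylor's theorem and (\ref{stretch}).
\end{proof}

\section{Almost Critical Functions}

Fix the data of Proposition \ref{scales}. Below, $o(1)$ denotes a quantity that tends to $0$ as $T\to\infty$, uniformly in the functions and indices involved. For an interval $I$ put
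\[
\mu(I)=\int_I\rho,\qquad F(I)=\frac1g\int_{Q\times I}|\grad u|^p-\lambda_*|u|^p.
\]
If $I$ has gray endpoints and length $r\ell$, then Proposition \ref{scales}(i) says that
\begin{equation}
\label{key}
F(I)\ge(1-r-m^{-2})\mu(I)+D(I)/g.
\end{equation}
The first step is to study near equality in (\ref{key}).

\begin{lem}
\label{piece}
Suppose $I$ has gray endpoints, length $r\ell$ with $r=1+o(1)$, mass $\mu\in[\frac12,2]$, and $F(I)\le o(1)$.
\begin{enumerate}
\item[(i)] Some subinterval of $I$ with no gray times has mass $\mu-o(1)$.
\item[(ii)] When $u|_{Q\times I}$ is stretched by a factor $a$, the derivative of $F(I)$ at $a=1$ is $-\mu+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a gray time splits $I$ into parts with lengths $r'\ell,r''\ell$ and masses $\mu',\mu''$. Applying (\ref{key}) to both parts gives
\[
F(I)\ge(1-r-m^{-2})\mu+r''\mu'+r'\mu''.
\]
Thus $\min(\mu',\mu'')=o(1)$ for every gray time, which proves (i).

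After stretching, $F(I)$ becomes $af(a)$, where $f(a)=\mu(E(u_a)-\lambda_*)/g$. For $\frac12\le a\le2$ we have $f(a)\ge(1-a)\mu-o(1)$ by (\ref{key}) and $|f''|\le C$ by (\ref{stretch}). Since $f(1)\le o(1)$, it follows that $f(1)=o(1)$ and $f'(1)=-\mu+o(1)$. This proves (ii).
\end{proof}

Let $\W^0$ be the space of $u\in\W([0,L])$ that vanish at both ends. When we evaluate $\mu$ or $F$ on a non-zero $u\in\W^0$, we first multiply $u$ by a positive constant so that its total mass is $m$. Then
\[
G(u):=F([0,L])=m(E(u)-\lambda_*)/g.
\]
For a color $\mathbf c=(\mathbf c_1,\mathbf c_2)\in\{\pm1\}^2$, define the mass of that color by
\[
\mu_{\mathbf c}(I)=\int_I\rho(t)\,\Theta\Big(\frac{\min_i\mathbf c_iA_i(u(t))}{\gamma\|u(t)\|_p}\Big)\,dt,\qquad\Theta(x)=\min(1,\max(x,0)).
\]
Each slice contributes to at most one color, and a slice that is not gray contributes all of its mass to its own color.

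\begin{defn}
A \emph{word} is a sequence of colors $w=(w_1,\dots,w_m)$ with $w_j\ne w_{j+1}$ and $w_j=w_{m+1-j}$. The \emph{$w$-cost} of a partition of $[0,L]$ into intervals $I_j=[t_{j-1},t_j]$, $1\le j\le m$, is
\[
\max_j\big(|\mu(I_j)-1|+\mu(I_j)-\mu_{w_j}(I_j)\big).
\]
Let $d_w(u)$ be the infimum of the $w$-cost over all partitions.
\end{defn}

\noindent There are $4\cdot3^{(m-1)/2}$ words. Let $\eta\in(0,\frac1{100})$ be a small constant, which will be fixed in the proof of Proposition \ref{isolate}.

\begin{lem}
\label{unique}
Suppose that, for the same function, the partition $(t_j)$ has $w$-cost less than $2\eta$ and the partition $(t_j')$ has $w'$-cost less than $2\eta$. Then $w=w'$, and the mass between $t_j$ and $t_j'$ is less than $4\eta$ for every $j$.
\end{lem}

\begin{proof}
If $w_i\ne w'_j$, then $\mu(I_i\cap I_j')<4\eta$. Assume inductively that the mass between $t_{j-1}$ and $t_{j-1}'$ is less than $4\eta$, and say $t_j\le t_j'$. Then $\mu(I_j\cap I_j')>1-6\eta$, so $w_j=w_j'$. If $j<m$, it follows that $\mu(I_{j+1}\cap I_j')<4\eta$. So this intersection is not all of $I_{j+1}$, and hence it equals $[t_j,t_j']$.
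\end{proof}

We will need to stretch different parts of the cylinder by different amounts. To make this a differentiable operation we add a variable. Let $a\in L^\infty(0,L)$ have mean $1$ and satisfy $\|a-1\|_\infty<\frac12$. Define $u^a\in\W^0$ by $u^a(z,\int_0^ta)=u(z,t)$. We regard $G$ and $d_w$ as functions of the pair $(u,a)$ by evaluating them on $u^a$. Since
\[
E(u^a)=\frac{\int a\,(|\grad_zu|^2+a^{-2}u_t^2)^{p/2}}{\int a|u|^p},
\]
the function $G$ is $C^1$. We measure a tangent vector $(v,b)$ at $(u,a)$ by the norm
\[
|(v,b)|=m^{1/p}\frac{\|v\|_{W^{1,p}}}{\|u\|_p}+\|b\|_\infty,
\]
and we measure $dG$ by the dual norm.

Fix an interval in the unstretched coordinate. By H\"older's inequality, its mass and its colored masses change at rate at most $C|(v,b)|$ as long as its mass is at most $3$. Hence
\begin{equation}
\label{lip}
d_w\text{ is $C$-Lipschitz along paths in }\{d_w\le1\},
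\end{equation}
with $C$ independent of $m$. The next proposition is the main estimate.

\begin{prop}
\label{isolate}
Fix a constant $B$. If $d_w\le\eta$, $|G|\le B/m$, and $|dG|\le B/m$ at $(u,a)$, then $d_w(u,a)=o(1)$.
\end{prop}

\begin{proof}
We work with the normalized function $u^a$ and denote it by $u$. Take a partition $(t_j)$ of $w$-cost less than $2\eta$. Within mass $3\eta$ to the left of $t_j$ there is a slice whose moments have signs $w_j$. Within mass $3\eta$ to the right there is one whose moments have signs $w_{j+1}$. A moment vanishes between them, at a gray time $s_j$. The times $s_j$ cut $[0,L]$ into intervals $J_1,\dots,J_m$ with lengths $r_j\ell$ and masses $\mu_j$. We have
\[
|\mu_j-1|\le8\eta,\qquad\mu_{w_j}(J_j)\ge1-8\eta,\qquad\sum r_j=\sum\mu_j=m.
\]
Define
\[
Y=\sum_j|r_j-1|,\qquad Z=\sum_j\big(F(J_j)-(1-r_j-m^{-2})\mu_j\big).
\]
By (\ref{key}), the $j$-th term of $Z$ is at least $D(J_j)/g\ge0$. Moreover,
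\begin{equation}
\label{Z}
Z=G+\frac1m+\sum_j(r_j-1)(\mu_j-1)\le o(1)+8\eta Y.
\end{equation}

Now vary the amplitudes of the short pieces. Let $\chi(t)=\min(1,\operatorname{dist}(t,\bd J_j))$ on each $J_j$ with $r_j<1$, and let $\chi=0$ elsewhere. The variation $\chi u$ has norm at most $Cm^{1/p}$. So the derivative of $G$ in this direction is $O(Bm^{1/p-1})=o(1)$. By direct computation, this derivative is
\[
\frac pg\int\Big(\chi\,(|\grad u|^p-\lambda_*|u|^p)+\chi'|\grad u|^{p-2}uu_t\Big)+O(|G|)
=p\sum_{r_j<1}F(J_j)+O(Z)+o(1).
\]
Here the errors lie over the sets $J_j^\bd$, and they are bounded by $C\sum D(J_j)/g$ because $\lambda_0\rho\le\int_Q|\grad u|^p$. Using (\ref{key}) again, we get
\[
\frac Y4\le\sum_{r_j<1}(1-r_j)\mu_j\le\sum_{r_j<1}F(J_j)+\frac1m\le CZ+o(1).
\]
This $C$ depends on neither $\eta$ nor $B$. Fix $\eta$ so that $64C\eta\le1$. Then (\ref{Z}) gives $Y=o(1)$ and $Z=o(1)$. Consequently $r_j=1+o(1)$ and $F(J_j)=o(1)$, and Lemma \ref{piece} applies to every $J_j$.

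Next stretch $J_i$ by the factor $1+\eps/r_i$ and $J_j$ by the factor $1-\eps/r_j$. This preserves the total length, and it is a variation of $a$ with bounded norm. By Lemma \ref{piece}(ii), the derivative of $G$ at $\eps=0$ is $\mu_j-\mu_i+o(1)$. Hence all the masses agree up to $o(1)$, and so $\mu_j=1+o(1)$. By Lemma \ref{piece}(i), all but $o(1)$ of the mass of $J_j$ has a single color, which must be $w_j$. Thus the partition $(s_j)$ has $w$-cost $o(1)$.
\end{proof}

\section{Eigenfunctions on a Long Cylinder}
\label{cylinder}

Call a function \emph{symmetric} if it is invariant under $t\mapsto L-t$.

\begin{prop}
\label{exist}
If $T$ is large, then for every word $w$ there is a symmetric eigenfunction $u\in\W^0$ with $d_w(u)\le\eta$ and $|G(u)|\le C/m$.
\end{prop}

\begin{proof}
All pairs $(u,a)$ in this proof are symmetric. At such a pair, averaging a tangent vector with its reflection does not change the derivative of $G$ and does not increase the norm.

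\emph{Step 1: a family of test functions.} By Lemma \ref{piece}(i), all but a fraction $o(1)$ of the mass of $\phi$ has one color. Reflecting in $z$ gives a copy of $\phi$ for each of the four colors. Let
\[
P=\Big\{\tau\in\R^m:\ \tau_j=\tau_{m+1-j},\ \sum\tau_j=0,\ |\tau_j|\le\eta/8\Big\},
\]
and let $\bd P$ be its relative boundary. For $\tau\in P$ define a pair $(u_\tau,a_\tau)$ as follows. On $[(j-1)\ell,j\ell]$ put $a_\tau=1+\kappa\tau_j$, where $\kappa\in(0,1)$ is a small constant. On the same interval let $u_\tau$ be a positive multiple of the copy of $\phi$ with color $w_j$, chosen to have mass $1+\tau_j$ after stretching. Then $d_w\le\eta/4$ on this family. By Proposition \ref{scales}(ii),
\[
G(u_\tau,a_\tau)\le\sum_j(1+\tau_j)\big(-\kappa\tau_j+C\kappa^2\tau_j^2+Cm^{-2}\big)\le\frac{C_0}m-\frac\kappa2|\tau|^2
\]
for a constant $C_0\ge1$. Put $\eps=C_0/m$. Then $G\le\eps$ on the family, and $G<-2\eps$ when $\tau\in\bd P$.

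\emph{Step 2: deformation.} Suppose no symmetric eigenfunction has $d_w\le\eta$ and $|G|\le2\eps$. Let
\[
\mathcal N=\{(u,a):\ d_w\le\eta,\ |G|\le2\eps,\ \|a-1\|_\infty\le\tfrac14\}.
\]
The maps $v\mapsto v^a$ and their inverses are uniformly bounded on $\W^0$. So by the Palais--Smale condition, the derivative of $G$ in $u$ alone is bounded away from zero on $\mathcal N$. Let $B$ be a large constant. By Proposition \ref{isolate}, once $T$ is large we have $|dG|>B\eps$ at all points of $\mathcal N$ with $d_w\ge\eta/2$.

Hence there is an $\eps_0>0$ such that each point of $\mathcal N$ has a tangent vector $(v,b)$ of norm less than $1$ with
\[
dG(v,b)<-\max(\eps_0,B\eps\|b\|_\infty),\qquad dG(v,b)<-B\eps\ \text{ if }d_w\ge\eta/2.
\]
Here we take $b=0$ at points with $d_w<\eta/2$. These conditions are open and convex. So a partition of unity gives a locally Lipschitz vector field near $\mathcal N$ that satisfies them.

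Flow each $(u_\tau,a_\tau)$ along this field until $G\le-2\eps$. Along a trajectory $G$ drops by at most $3\eps$. Therefore $a$ moves by at most $3/B$, and the trajectory spends time at most $3/B$ in $\{d_w\ge\eta/2\}$. By (\ref{lip}), if $B$ is large enough then the trajectory stays in $\mathcal N$. It reaches the level $-2\eps$ by time $3\eps/\eps_0$, and the stopping time is continuous in $\tau$. We obtain a continuous family $(U_\tau)_{\tau\in P}$ in $\W^0$ with
\[
d_w(U_\tau)\le\eta,\qquad G(U_\tau)\le-2\eps,
\]
which agrees with the original stretched family on $\bd P$.

\emph{Step 3: a topological contradiction.} Call a compact interval \emph{heavy} if it contains no gray times and has mass greater than $1$. Every $U_\tau$ has a heavy interval. Otherwise each component $I$ of the set of non-gray times has $\mu(I)\le1$. On the gray set, (\ref{gap}) gives $\int_Q|\grad u|^p-\lambda_*\rho\ge g\rho$. Adding (\ref{key}) over the components, we would get
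\[
G\ge m-\frac1m-\sum_I\frac{|I|}\ell\mu(I)\ge-\frac1m>-2\eps.
\]

Take a partition of $w$-cost less than $2\eta$. A heavy interval has a single color, so it has mass less than $2\eta$ in each $I_j$ of a different color. In particular it cannot contain such an $I_j$. Hence all but $4\eta$ of its mass lies in one $I_j$, and we call $j$ its \emph{label}. By Lemma \ref{unique} the label does not depend on the partition. Heavy intervals with different labels are disjoint, since otherwise their union would be a heavy interval with two labels.

Let $O_j$ be the set of $\tau$ for which $U_\tau$ has a heavy interval with label $j$. These sets are open and cover $P$, and $O_j=O_{m+1-j}$ by symmetry. No $\tau$ lies in all of them, because the total mass is $m$. If $\tau\in O_j\cap\bd P$, then $\tau_j>0$. Take a partition of unity $(f_j)$ subordinate to $(O_j)$ with $f_j=f_{m+1-j}$. Then $f=(f_j-\frac1m)_{j=1}^m$ is a nowhere zero vector field on the convex body $P$, and on $\bd P$ it satisfies
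\[
f(\tau)\cdot\tau=\sum_jf_j(\tau)\tau_j>0.
\]
This contradicts Brouwer's theorem.
\end{proof}

\section{The Counting Function on the Torus and the Cube}

We can now prove the main results.

\begin{customthm}{A}
Let $n\ge3$ and $p\ne2$, and let $X$ be $\R^n/\Z^n$ or the Neumann unit cube. Then $M_X(\lambda)\ge\exp(\lambda^\alpha)$ for some $\alpha=\alpha(p)>0$ and all large $\lambda$.
\end{customthm}

\begin{proof}
We work in the Neumann case. Let $u\in\W^0$ be an eigenfunction with eigenvalue $\nu$. The Pohozaev identity for $C^1$ solutions \cite{DMS}, applied to the periodic extension of $u$ and vector fields parallel to $\bd_t$, shows that
\[
\int_Q|\grad u|^p-\nu|u|^p-p|\grad u|^{p-2}u_t^2
\]
is independent of $t$. This says that the derivative of $G$ in $a$ vanishes at $(u,1)$. So $dG=0$ there, and Proposition \ref{isolate} applies.

Let $K_\nu^{\mathrm{cyl}}$ be the space of symmetric eigenfunctions in $\W^0$ with eigenvalue $\nu$, up to scalars. Let $\nu$ be one of the eigenvalues found in Proposition \ref{exist}. Among eigenfunctions with this eigenvalue, the closed condition $d_w\le\eta$ is equivalent to the open condition $d_w<\eta$. By Lemma \ref{unique}, it holds for at most one word. Changing the sign of $u$ replaces $w$ by $-w$. So distinct pairs $\pm w$ determine disjoint open and closed subsets of $K_\nu^{\mathrm{cyl}}$. Each pair occurs for some $\nu<\lambda_0+1$, and therefore
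\begin{equation}
\label{count}
\sum_{\nu<\lambda_0+1}\dim H^0(K_\nu^{\mathrm{cyl}};\Z_2)\ge2\cdot3^{(m-1)/2}.
\end{equation}

Extend these functions evenly across the sides of $Q$ and oddly across $t=0$ and $t=L$, and let them be constant in $n-3$ further variables. This identifies $K_\nu^{\mathrm{cyl}}$ with the space of eigenfunctions on $\R^n/(2L\Z)^n$ that are
\begin{enumerate}
\item[(i)] even across the planes $z_i\in\frac12+\Z$ and the plane $t=L/2$,
\item[(ii)] odd under $z\mapsto-z$ and under $t\mapsto-t$,
\item[(iii)] invariant under sign changes and dyadic translations of the last $n-3$ variables.
\end{enumerate}
Each of these symmetries is a diagonal matrix with entries $\pm1$ followed by a translation with dyadic rational entries. Since $L$ is a power of two, they generate an increasing union of finite $2$-groups. The prescribed signs define a character of this union, because they are realized by a non-zero function.

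Apply Lemma \ref{smith}. For the torus, take $\Gamma_0$ to be trivial. For the Neumann problem, take the group generated by the reflections in the faces of the cube
\[
(-\tfrac12,L-\tfrac12)^2\times(-\tfrac L2,\tfrac L2)\times(0,L)^{n-3}.
\]
Rescaling to unit size multiplies eigenvalues by at most $(2L)^p$. Since $L\le T$ and $m\ge T^{\alpha_0}$, (\ref{count}) gives
\[
M_X\big((2T)^p(\lambda_0+1)\big)\ge3^{(T^{\alpha_0}-1)/2}
\]
for every large $T$. The theorem follows with any $\alpha<\alpha_0/p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
When $n=3$, repeat the argument in the Dirichlet case. The functions are now odd across the planes $z_i\in\frac12+\Z$, and $\Gamma_0$ is generated by the reflections in the faces of $(-\frac12,L-\frac12)^2\times(0,L)$.

When $n>3$, replace the cross-section $Q$ by $Q\times(0,L_0)^{n-3}$, with Dirichlet conditions and with oddness imposed in the first two variables only. As $L_0\to\infty$, the first eigenvalues of the products of the two half squares with $(0,L_0)^{n-3}$ tend to $\rec$ and $\tri$. Fix a power of two $L_0$ for which they are different. The proof of Proposition \ref{colors} goes through with each quadrant replaced by its product with $(0,L_0)^{n-3}$. For $p>2$, Sections \ref{cutting}--\ref{cylinder} use only that proposition and the fact that the cross-section is a box. Finally $L_0$ divides $L$ when $T$ is large, so we can replace (iii) by oddness across the hyperplanes where one of the additional variables lies in $L_0\Z$.
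\end{proof}

\section{Stability of the Ground States for $p<2$}
\label{stab}

It remains to prove Proposition \ref{stability}. Throughout this section $p<2$. We start in one dimension.

\begin{lem}
\label{oned}
Let $f\in W^{1,p}_{\mathrm{loc}}(\R)$ satisfy $f(t+1)=-f(t)$, and put
\[
\theta(f)=\int_0^1|f'|^p-\pi_p^p|f|^p.
\]
Then $\theta(f)\ge0$, and there are $B\ge0$ and $x\in\R$ with
\[
\|f-BS(\cdot-x)\|_{W^{1,p}(0,1)}^p\le C\,\theta(f)^{p/2}\Big(\int_0^1|f'|^p\Big)^{1-p/2}.
\]
\end{lem}

\begin{proof}
The function $f$ has a zero, so after a translation it vanishes at $\pm\frac12$. Write $f=yS$ on $(-\frac12,\frac12)$. Hardy's inequality gives $\|yS'\|_p+\|y'S\|_p\le C\|f'\|_p$. Testing the equation for $S$ with $|y|^pS$ gives Picone's identity
\begin{align*}
\theta(f)&=\int|yS'+y'S|^p-|yS'|^p-p|yS'|^{p-2}(yS')(y'S)\\
&\ge c\int(|yS'|+|y'S|)^{p-2}|y'S|^2.
\end{align*}
By H\"older's inequality, $\|y'S\|_p^p\le C\theta(f)^{p/2}(\int|f'|^p)^{1-p/2}$. The weighted form of Hardy's inequality gives $\|y-y(0)\|_p\le C\|y'S\|_p$. Hence $\|f-y(0)S\|_{W^{1,p}}\le C\|y'S\|_p$. A shift by $1$ corrects the sign of $y(0)$ if necessary.
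\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
Extend $v\in V$ to the plane by even reflection and put $z_1=\xi+\zeta$, $z_2=\xi-\zeta$. Since $v$ is odd, it changes sign when $\xi$ or $\zeta$ increases by $1$. The integrals of $|v|^p$ and $|\grad v|^p$ over $Q$ equal their integrals over $(\xi,\zeta)\in[0,1]^2$, because both are averages over the plane. By strict concavity,
\[
|\grad v|^p=\Big(\frac{v_\xi^2+v_\zeta^2}2\Big)^{p/2}\ge\frac{|v_\xi|^p+|v_\zeta|^p}2+c|\grad v|^{p-2}(|v_\xi|-|v_\zeta|)^2.
\]
Applying Lemma \ref{oned} on lines shows that
\[
\theta:=\int_Q|\grad v|^p-\pi_p^p|v|^p\ge0.
\]
Let $S_0=S(\cdot-\frac12)$, which is odd. Equality holds for $v=S_0(z_1)$, so $\lambda_0=\pi_p^p$.

Normalize so that $\|v\|_p=\|S\|_{L^p(0,1)}$. We may assume that $\theta$ is small, since otherwise $\varphi=0$ works. Write $f_1\approx f_2$ to mean $\|f_1-f_2\|_{L^p([0,1]^2)}\le C\sqrt\theta$. By the concavity inequality, Lemma \ref{oned}, and H\"older's inequality, we have $|v_\xi|\approx|v_\zeta|$, and there are measurable functions $B,\tilde B\ge0$ and $x,\tilde x$ with
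\[
(v,v_\xi)\approx B(\zeta)\,(S,S')(\xi-x(\zeta)),\qquad(v,v_\zeta)\approx\tilde B(\xi)\,(S,S')(\zeta-\tilde x(\xi)).
\]
By (\ref{first}), the curve $(S,S')$ lies on the unit circle of a weighted $\ell^p$ norm. Taking this norm of both relations gives $B(\zeta)\approx\tilde B(\xi)$. So both functions are $\approx$ a constant, and by the normalization we may take the constant to be $1$. Thus
\begin{equation}
\label{two}
v\approx S(\xi-x(\zeta))\approx S(\zeta-\tilde x(\xi)).
\end{equation}

Suppose first that $\theta=0$. Then at almost every point at least one of the congruences
\[
x(\zeta)+\zeta\equiv\tilde x(\xi)+\xi,\qquad x(\zeta)-\zeta\equiv\xi-\tilde x(\xi)\pmod 2
\]
holds. Each right side takes only countably many values on sets of positive measure. So if, for a given $\zeta$, each congruence holds on a set of $\xi$ of positive measure, then $2\zeta$ lies in a fixed countable set. Hence for almost every $\zeta$, one congruence holds for almost all $\xi$ and the other for almost none. The same is true with $\xi$ and $\zeta$ exchanged. Therefore one congruence holds almost everywhere, and both of its sides are constant. This means that $v$ is a translate of $S(z_1)$ or $S(z_2)$. Since $v$ is odd, it equals $\pm S_0(z_1)$ or $\pm S_0(z_2)$.

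Now let $\theta$ be small. By compactness $v$ is close to a ground state, and by symmetry we may assume this is $S_0(\xi+\zeta)$. Rewrite (\ref{two}) as
\[
v\approx S_0(\xi+\zeta+a(\zeta))\approx S_0(\xi+\zeta+\tilde a(\xi)),\qquad|a|,|\tilde a|\le1.
\]
Then $a$ and $\tilde a$ tend to $0$ in measure as $\theta\to0$. Let $\Delta(\zeta)$ be the $L^p(d\xi)$ distance between the last two expressions, so that $\|\Delta\|_p\le C\sqrt\theta$. We claim that
\[
|a(\zeta)-a(\zeta')|\le C\big(\Delta(\zeta)+\Delta(\zeta')\big).
\]
If $|a(\zeta)|>\frac1{100}$, then $\Delta(\zeta)\ge c$ and the claim is clear. The same goes for $\zeta'$. Otherwise consider those $\xi$ for which $|\tilde a(\xi)|\le\frac1{100}$ and both $\xi+\zeta$ and $\xi+\zeta'$ are at distance at least $\frac1{20}$ from the critical points of $S_0$. They form a set of measure at least $\frac12$. For these $\xi$ we have $|S_0'|\ge c$ between the arguments being compared. The claim follows by integrating
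\[
|a(\zeta)-a(\zeta')|\le|a(\zeta)-\tilde a(\xi)|+|a(\zeta')-\tilde a(\xi)|
\]
over this set.

Hence $a\approx a_0$ for a small constant $a_0$, and $v\approx S_0(z_1+a_0)$. Since $v$ and $S_0$ are odd, also $v\approx S_0(z_1-a_0)$. It follows that $|a_0|\le C\sqrt\theta$ and $v\approx S_0(z_1)$. By homogeneity this is the required estimate.
\end{proof}

\end{document}
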